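\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\ucd}{\underline{\operatorname{cd}}\,}
\newcommand{\uhd}{\underline{\operatorname{hd}}\,}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

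\title[Subgroup posets of unbounded length]{Subgroup posets and Bredon dimension without a bound on lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-P\'erez computed the Bredon cohomological dimension for a class of subgroups of bounded length from the actions of the Weyl groups on the posets of overgroups. We show that the ascending chain condition suffices for her formula, and that for classes of finitely generated subgroups it is exactly the condition under which the formula holds in every subgroup. For proper actions of an arbitrary countable group we obtain an exact formula with one additional term. For a class of groups containing all countable linear groups, we again express the dimension through Weyl groups and posets alone, using locally finite subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Gamma$ be a discrete group and $\FF$ the poset of its finite subgroups. The Bredon cohomological dimension $\ucd\Gamma=\cd_\FF\Gamma$ is the least dimension of a model for $\underline{\operatorname E}\Gamma$ whenever it is at least three \cite{LM}. Connolly and Ko\'zniewski \cite{CK} related this dimension to the topology of $\FF$, and Kropholler--Mislin \cite{KM} and L\"uck \cite{L2} used $\FF$ to build finite-dimensional models.

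Mart\'inez-P\'erez \cite{MP} found an exact formula, for any \emph{class} $\HH$ of subgroups, that is, any non-empty set of subgroups closed under conjugation. For $H\in\HH$ put $WH=N_\Gamma(H)/H$ and $\HH_H=\{K\in\HH\mid H<K\}$. Let $\Sigma\widetilde\HH_{H\bullet}$ be the augmented chain complex of this poset, shifted so as to begin in degree zero. We write
$$p_\HH(H)=\pd_{WH}\Sigma\widetilde\HH_{H\bullet},\qquad f_\HH(H)=\fd_{WH}\Sigma\widetilde\HH_{H\bullet}$$
for its projective and flat dimensions, which are $-\infty$ if the poset is acyclic. The \emph{length} of $H$ is the supremum of those $s$ for which there is a chain $H_0<\dots<H_s=H$ in $\HH$. Theorem A of \cite{MP} says that
\begin{equation}\label{formula}
\cd_\HH\Gamma=\sup_{H\in\HH}p_\HH(H)
\end{equation}
provided that the lengths of the members of $\HH$ are bounded. The later formulae of Degrijse--Mart\'inez-P\'erez \cite{DMP} and Petrosyan--Prytu\l a \cite{PP} are more explicit, but require a cocompact classifying space.

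The bound on lengths excludes the finite subgroups of $\operatorname{SL}_2(\F_p[t])$, and the virtually cyclic subgroups of any group which is not a torsion group. Here we study what happens without it. Our first result gives the range of validity of the formula itself.

\medskip

\noindent{\bf Theorem A. }{\it If $\HH$ satisfies the ascending chain condition, then
$$\cd_\HH\Gamma=\sup_{H\in\HH}p_\HH(H)\qquad\text{and}\qquad\hd_\HH\Gamma=\sup_{H\in\HH}f_\HH(H).$$
If $\HH$ consists of finitely generated groups and does not satisfy this condition, then \eqref{formula} fails for some $\Lambda\leq\Gamma$ and the class $\{H\in\HH\mid H\leq\Lambda\}$.}

\medskip

This applies to the finite subgroups of any group without infinite locally finite subgroups, and to every class in a virtually polycyclic group. It also weakens the hypothesis of Theorem B of \cite{MP} (Corollary \ref{function}).

When there are infinite ascending chains, one term is missing from \eqref{formula}. We say that a Bredon homology class has \emph{infinite height} if, for every $k$, it comes from the homology of the class of subgroups of length at least $k$. Let $\hd^\infty_\HH\Gamma$ be the supremum of the degrees of the non-zero classes of infinite height, with arbitrary coefficients. It is $-\infty$ when the lengths are bounded.

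\medskip

\noindent{\bf Theorem B. }{\it Let $\Gamma$ and $\HH$ be countable, and assume that each member of $\HH$ has finite length. Then
$$\cd_\HH\Gamma=\max\Big\{\sup_{H\in\HH}p_\HH(H),\ \hd^\infty_\HH\Gamma+1\Big\}.$$
In particular, this formula gives $\ucd\Gamma$ for every countable group $\Gamma$.}

\medskip

It follows that every countable group satisfies either \eqref{formula} for $\FF$ or the equality $\ucd\Gamma=\uhd\Gamma+1$. The latter holds whenever $\Gamma$ has an infinite locally finite normal subgroup. Golfis \cite{G} recently detected this increase in Gorenstein dimension, under hypotheses on the quotient, and used it to compute $\ucd\Gamma$ for countable elementary amenable groups. A different criterion for $\ucd\Gamma=\uhd\Gamma$, by means of a Mittag-Leffler condition, is due to Fluch, Gandini and Nucinkis \cite{FGN}.

For many groups the new term can also be replaced by invariants of posets. For $H\in\FF$, let $\overline H$ be the intersection of the maximal locally finite subgroups of $\Gamma$ containing $H$, and let $\KK=\{\overline H\mid H\in\FF\}$.

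\medskip

\noindent{\bf Theorem C. }{\it Let $\Gamma$ be a countable linear group over any field or, more generally, a countable group for which $\KK$ satisfies the ascending chain condition. Then
$$\ucd\Gamma=\max\Big\{\sup_{K\in\KK\text{ finite}}p_\KK(K),\ \sup_{K\in\KK\text{ infinite}}f_\KK(K)+1\Big\}.$$}

\medskip

The chain condition cannot be dropped here: in Example \ref{intervals} all the posets $\FF_H$ and $\KK_K$ are acyclic, while $\ucd\Gamma$ is any prescribed integer greater than one. Countability cannot be dropped from Theorems B and C either, since a locally finite group of cardinality $\aleph_m$ has dimension $m+1$ \cite{DKLT}. Theorem \ref{hulls} extends Theorem C to all cardinalities as a two-sided estimate. It gives the exact dimension in several cases, but we do not obtain an exact formula for all uncountable linear groups.

\section{Classes with the ascending chain condition}\label{acc}

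\noindent Throughout, the coefficient ring $R$ is commutative and non-zero, and complexes vanish in negative degrees. We pass between left and right modules over a group ring by inverting group elements. A \emph{contramodule} for $\HH$ is a contravariant functor from the category of $\Gamma$-sets $\Gamma/H$, $H\in\HH$, to $R$-modules. Covariant functors are called \emph{covariant modules}, and we write $M(H)$ for $M(\Gamma/H)$. The free contramodule based at $K$ is $P_K(H)=R[(\Gamma/K)^H]$. It satisfies $P_K\otimes_\HH N=N(K)$ for covariant $N$. See \cite{L1,N} for background.

The projective dimension of a complex is the least $n$ such that it is quasi-isomorphic to a complex of projectives vanishing above degree $n$. Its flat dimension is the supremum of the degrees in which a projective resolution of it has homology after tensoring with some module. Both are $-\infty$ for exact complexes. The dimensions of the constant contramodule $\underline R$ are $\cd_\HH\Gamma$ and $\hd_\HH\Gamma$.

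For a complex $P$ of projectives and $n\geq0$, let $\Omega_nP$ be the cokernel of $P_{n+1}\to P_n$. Recall that $\pd P\leq n$ (respectively $\fd P\leq n$) if and only if $P$ is exact above degree $n$ and $\Omega_nP$ is projective (respectively flat). In either case $P$ is quasi-isomorphic to
\begin{equation}\label{truncation}
\Omega_nP\to P_{n-1}\to\dots\to P_0.
\end{equation}

We use L\"uck's splitting and extension functors \cite[Section 9]{L1}. For a contramodule $M$ and a $WH$-module $U$, put
$$S_HM=M(H)\Big/\sum_{K\in\HH_H}\operatorname{im}\big(M(K)\to M(H)\big),\qquad \ind_HU=P_H\otimes_{WH}U.$$
The functor $S_H$ commutes with colimits. The module $S_HP_K$ has as a basis the points of $\Gamma/K$ with stabilizer exactly $H$, so it is $WH$-free of rank one if $K$ is conjugate to $H$, and zero otherwise. The functor $\ind_H$ is left adjoint to evaluation at $H$. Both functors preserve projectives, $S_H\ind_HU=U$, and $S_K\ind_HU=0$ if $K$ is not conjugate to $H$. A $WH$-module $V$ also defines a covariant module $(I_HV)(K)=S_HP_K\otimes_{WH}V$, and
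\begin{equation}\label{atom}
M\otimes_\HH I_HV=S_HM\otimes_{WH}V.
\end{equation}

Finally, let $\UU\subseteq\HH$ be closed under conjugation and under passing to larger members. Write $M^\UU$ for the submodule of $M$ generated by the $M(H)$ with $H\in\UU$. If $M$ is free, this is the sum of the summands based in $\UU$. So for a complex $P$ of projectives, $P^\UU\to P$ is degreewise split, and $S_HP^\UU$ is $S_HP$ for $H\in\UU$ and zero otherwise.

The first lemma is a form of the comparison made in \cite{CK} and \cite[Section 2]{MP}. It needs no hypothesis on $\HH$.

\begin{lemma}\label{local}
If $P$ is a projective resolution of $\underline R$, then $S_HP$ is quasi-isomorphic to $\Sigma\widetilde\HH_{H\bullet}$ over $WH$. In particular $p_\HH(H)\leq\cd_\HH\Gamma$.
\end{lemma}
\begin{proof}
For a contramodule $M$, define a complex $D(M)$ by
$$D_n(M)=\bigoplus_{H=H_0<\dots<H_n}M(H_n),\qquad\partial=\sum_{i=1}^n(-1)^{i-1}d_i,$$
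the sum being over chains in $\HH$. Here $d_i$ omits $H_i$, and $d_n$ also applies $M(H_n)\to M(H_{n-1})$. The group $N_\Gamma(H)$ acts by conjugation, and $H$ acts trivially. The functor $D$ is exact, $H_0(D(M))=S_HM$, and $D(\underline R)=\Sigma\widetilde\HH_{H\bullet}$.

The complex $D(P_K)$ is the sum, over $x\in(\Gamma/K)^H$, of the shifted augmented complexes of the posets $\{T\in\HH\mid H<T\leq\Gamma_x\}$. Each of these is empty or has a largest element. Hence $D(M)$ has homology only in degree zero when $M$ is projective. The total complex of $D(P)$ therefore maps quasi-isomorphically to both $S_HP$ and $D(\underline R)$.
\end{proof}

The next statement, a form of Nakayama's lemma, takes the place of the downward induction on lengths.

\begin{lemma}\label{nakayama}
Assume that $\HH$ satisfies the ascending chain condition. Let $\varphi$ be a map between complexes of projectives such that every $S_H\varphi$ is a quasi-isomorphism. Then $\varphi$ is a quasi-isomorphism.
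\end{lemma}
\begin{proof}
Let $Q$ be the cone of $\varphi$. Suppose that it is not exact, and let $M=H_m(Q)$ be its lowest non-zero homology. Then $Q$ is the sum of a contractible complex and a complex vanishing below degree $m$. As $S_H$ is right exact, $S_HM=H_m(S_HQ)=0$ for all $H$. But there is an $H$ maximal with $M(H)\neq0$, and for it $S_HM=M(H)$.
\end{proof}

\begin{theorem}\label{complexes}
Assume that $\HH$ satisfies the ascending chain condition. For every complex $P$ of projective contramodules,
$$\pd P=\sup_{H\in\HH}\pd_{WH}S_HP,\qquad\fd P=\sup_{H\in\HH}\fd_{WH}S_HP.$$
\end{theorem}
\begin{proof}
If all the $S_HP$ are exact then so is $P$, by Lemma \ref{nakayama}, and we exclude this case. The inequalities $\geq$ hold because $S_H$ preserves projectives and homotopy equivalences, and by \eqref{atom}.

Suppose that $\pd_{WH}S_HP\leq n$ for all $H$. Then $U_H=\Omega_nS_HP$ is projective, so the surjection $P_n(H)\to U_H$ has a $WH$-section. Choose one for a representative $H$ of each conjugacy class. By adjunction we get a map
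$$E=\bigoplus_{H\in\HH/\Gamma}\ind_HU_H\longrightarrow P_n.$$
Regard it as a chain map from $E$, placed in degree $n$, to the complex $\dots\to P_{n+1}\to P_n\to0$. It becomes a quasi-isomorphism under every $S_H$, so it is one by Lemma \ref{nakayama}. Thus $P$ is exact above degree $n$ and $\Omega_nP\cong E$ is projective.

Now suppose that $\fd_{WH}S_HP\leq n$ for all $H$. If $N\neq0$ is covariant and $H$ is maximal with $N(H)\neq0$, then the values of $N$ at the conjugates of $H$ form a submodule isomorphic to $I_HN(H)$. By transfinite induction, every covariant $N$ is the union of a continuous well-ordered chain whose factors have the form $I_HV$. By \eqref{atom}, the homology of $P\otimes_\HH-$ above degree $n$ vanishes on these factors. This property passes to extensions and direct limits, hence to $N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The equalities follow from Lemma \ref{local} and Theorem \ref{complexes}. For the last assertion, let $\Lambda$ be the union of an infinite strictly ascending chain in $\HH$. Each member of $\HH$ contained in $\Lambda$ is finitely generated, so lies in a term of the chain. Its proper overgroups in $\{H\in\HH\mid H\leq\Lambda\}$ therefore form a non-empty directed poset, which is contractible. For $\Lambda$, the right hand side of \eqref{formula} is $-\infty$ and the left hand side is not.
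\end{proof}

Let $B(G)$ be the module of functions $G\to R$ with finite image. It is free over every finite subgroup of $G$, and the inclusion $R\to B(G)$ of the constants is $R$-split \cite{KT}. The next result is \cite[Theorem B]{MP} without the bound on the orders of the finite subgroups. The way in which $B(G)$ is used comes from there.

\begin{corollary}\label{function}
Assume that $\Gamma$ has no infinite locally finite subgroup and that $\ucd\Gamma<\infty$. Let $l:\FF\to\Z$ be order reversing, with $\pd_{WH}B(WH)\leq l(H)$ for all $H$. Suppose that for each $H$, either $\FF_H$ is contractible or $l(K)<l(H)$ for all $K\in\FF_H$. Then $\ucd\Gamma\leq l(1)$.
\end{corollary}
\begin{proof}
The class $\FF$ satisfies the ascending chain condition, so it is enough to show that $p_\FF(H)\leq l(H)$ for all $H$. Let $H$ be a maximal counterexample and put $n=p_\FF(H)$, which is finite. Then $\FF_H$ is not contractible, so $p_\FF(K)\leq l(H)-1$ for $K\in\FF_H$.

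Let $P$ be a free resolution of $\underline R$ and $\UU$ the set of conjugates of members of $\FF_H$. Theorem \ref{complexes} gives $\pd P^\UU\leq l(H)-1$. Put $B=B(WH)$. The functor $M\mapsto M(H)\otimes_RB$ preserves projectives, since $P_K(H)$ is a permutation module with finite stabilizers. Moreover $P(H)\otimes_RB$ resolves $B$. Tensoring
$$0\to P^\UU(H)\to P(H)\to S_HP\to0$$
with $B$, we get $\pd(S_HP\otimes_RB)\leq l(H)$. As $B/R$ is $R$-projective, we also have $\pd(S_HP\otimes_RB/R)\leq n$. Hence $n\leq\max\{l(H),n-1\}$, a contradiction.
\end{proof}

\section{Homology classes of infinite height}\label{height}

\noindent In this section each member of $\HH$ has finite length. Let $\HH^k$ consist of the members of length at least $k$, and abbreviate $M^{\HH^k}$ to $M^k$. Let $P$ be a projective resolution of $\underline R$, so that $H_*^\HH(\Gamma;N)=H_*(P\otimes_\HH N)$. The restriction of $P^k$ to $\HH^k$ is a projective resolution of $\underline R$ for that class, and $P^k\otimes_\HH N$ computes its Bredon homology.

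\begin{definition}
An element of $H_n^\HH(\Gamma;N)$ has \emph{infinite height} if it lies in the image of $H_n(P^k\otimes_\HH N)$ for every $k$. We let $\hd^\infty_\HH\Gamma$ be the supremum of those $n$ for which there is a non-zero such element for some $N$.
\end{definition}

This does not depend on $P$, because $M\mapsto M^k$ is an additive subfunctor of the identity. Put $d=\sup_{H\in\HH}p_\HH(H)$.

\begin{lemma}\label{heights}
For $\Gamma$ of any cardinality:
\begin{itemize}
\item[i)] $\pd(P/P^k)\leq d$ for all $k$;
\item[ii)] every homology class of degree greater than $d$ has infinite height;
\item[iii)] $\cd_\HH\Gamma\geq\hd^\infty_\HH\Gamma+1$.
\end{itemize}
\end{lemma}
\begin{proof}
The complex $P/P^k$ vanishes on $\HH^k$, and is a complex of projectives for the class $\HH\smallsetminus\HH^k$, whose lengths are bounded. For $H$ in this class $S_H(P/P^k)=S_HP$. Extension by zero to $\HH$ is exact and preserves projectives. So i) follows from Lemma \ref{local} and Theorem \ref{complexes}, and ii) follows from i) and the long exact homology sequence.

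For iii), let $P$ have finite length $n$. There is no homology above degree $n$, and there are no non-zero boundaries in degree $n$. A class of infinite height in degree $n$ is thus an element of $\bigcap_k(P_n^k\otimes_\HH N)$. But
\begin{equation}\label{separated}
\bigcap_k\,(E^k\otimes_\HH N)=0\qquad\text{for every projective }E.
\end{equation}
Indeed, we may assume that $E$ is free, and an element of $E\otimes_\HH N$ involves only finitely many of its summands.
\end{proof}

The converse is modelled on Pr\"ufer's theorem that a countable abelian $p$-group without elements of infinite height is a direct sum of cyclic groups. For modules over a ring, the following lemma belongs to the theory of Raynaud and Gruson \cite{RG}. We give a direct proof.

\begin{lemma}\label{prufer}
Let $Z$ be a countably generated contramodule, and let $\pi_k:Z\to E_k$ be maps to projectives. Assume that for every covariant $N$, no non-zero element of $Z\otimes_\HH N$ is killed by all the $\pi_k\otimes N$. Then $Z$ is projective.
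\end{lemma}
\begin{proof}
We first show that each $x\in Z(H)$ is fixed by an endomorphism of $Z$ that factors through a free contramodule. Consider the covariant module $Y(T)=P_T(H)$, for which $M\otimes_\HH Y=M(H)$, and its submodule
$$J(T)=\{a(x)\mid a\in\Hom(Z,P_T)\}.$$
If $E$ is projective and $a:Z\to E$ is any map, then $a(x)$ has image zero in $E\otimes_\HH(Y/J)$. This holds by definition for $E=P_T$, and passes to direct sums and summands. By hypothesis, $x$ therefore has image zero in $Z\otimes_\HH(Y/J)$, so it comes from $Z\otimes_\HH J$. Since $Z(T)=\Hom(P_T,Z)$, this means that $x$ is a finite sum $\sum b_ia_i(x)$ with $a_i:Z\to P_{T_i}$ and $b_i:P_{T_i}\to Z$. This proves the claim.

Let $x_1,x_2,\dots$ generate $Z$ and put $\rho_0=1$. Given $\rho_{j-1}$, choose a free $F_j$ and maps $\alpha_j:Z\to F_j$, $\beta_j:F_j\to Z$ such that $\beta_j\alpha_j$ fixes $\rho_{j-1}(x_j)$, and put $\rho_j=(1-\beta_j\alpha_j)\rho_{j-1}$. Then $\rho_j$ kills $x_1,\dots,x_j$. So the maps $\alpha_j\rho_{j-1}$ define a map $Z\to\bigoplus_jF_j$. Its composite with $(\beta_j)_j$ is $\sum_j(\rho_{j-1}-\rho_j)=1$.
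\end{proof}

\begin{proof}[Proof of Theorem B]
Let $n=\max\{d,\hd^\infty_\HH\Gamma+1\}$. By Lemmas \ref{local} and \ref{heights} iii), $\cd_\HH\Gamma\geq n$. Homology with constant coefficients is non-zero in degree zero, so $n\geq0$ by Lemma \ref{heights} ii). We may assume that $n$ is finite.

Take for $P$ the bar resolution, in which $P_i$ has one free summand for each string of $i$ composable morphisms of the orbit category. Then $Z=\Omega_nP$ is countably generated. By Lemma \ref{heights} i), $E_k=\Omega_n(P/P^k)$ is projective. Let $\pi_k:Z\to E_k$ be the projection.

Suppose that $z\in Z\otimes_\HH N$ is killed by every $\pi_k\otimes N$. The group $Z\otimes_\HH N$ consists of the $n$-chains of $P\otimes_\HH N$ modulo boundaries, and for each $k$ we can represent $z$ by a chain $c_k\in P_n^k\otimes_\HH N$. The boundary of $c_k$ is independent of $k$ and lies in $P_{n-1}^k\otimes_\HH N$. By \eqref{separated} it is zero. So $z$ is a homology class of infinite height, and $z=0$ because $n>\hd^\infty_\HH\Gamma$. By Lemma \ref{prufer}, $Z$ is projective, and $\cd_\HH\Gamma\leq n$.
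\end{proof}

\begin{corollary}\label{dichotomy}
If $\Gamma$ is countable and \eqref{formula} fails for $\FF$, then $\ucd\Gamma=\uhd\Gamma+1$. This is the case if $\Gamma$ has an infinite locally finite normal subgroup.
\end{corollary}
\begin{proof}
If \eqref{formula} fails, then $d<\ucd\Gamma=\hd^\infty_\FF\Gamma+1$, and Lemma \ref{heights} ii) gives $\uhd\Gamma=\hd^\infty_\FF\Gamma$. Let $L$ be infinite, locally finite and normal. Given $H\in\FF$, choose $x\in L\smallsetminus H$. For $F\in\FF_H$ the group $\langle F,x\rangle$ is finite, and the inequalities $F\leq\langle F,x\rangle\geq\langle H,x\rangle$ contract $\FF_H$. Hence $d=-\infty$.
\end{proof}

\section{Hulls of finite subgroups and linear groups}\label{linear}

\noindent For computations it is convenient to allow other classes than the one in Theorem C.

\begin{definition}
A \emph{class of hulls} is a class $\KK$ of locally finite subgroups such that every $H\in\FF$ lies in a least member $\overline H$ of $\KK$, and every member of $\KK$ has this form.
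\end{definition}

The class defined in the introduction is a class of hulls, which we call the \emph{canonical} one. For any class of hulls, $h(\Gamma/H)=\Gamma/\overline H$ is a functor between the orbit categories of $\FF$ and $\KK$. We write $h^*$ for restriction along $h$, for modules of either variance. On contramodules it has a left adjoint $h_!$, with $h_!P_H=P_{\overline H}$ and $h_!M\otimes_\KK N=M\otimes_\FF h^*N$.

Put $c(K)=0$ if $K$ is finite, $c(K)=m+1$ if $|K|=\aleph_m$ with $m$ finite, and $c(K)=\infty$ otherwise. We need two known facts.
\begin{itemize}
\item[(a)] The flat contramodules are the direct limits of finitely generated free ones \cite[Theorem 3.2]{N}. An $\aleph_m$-presented flat contramodule has projective dimension at most $m+1$ (apply \cite{O} to the category algebra with an identity adjoined).
\item[(b)] On a directed set of cofinality $\aleph_m$, the constant contravariant functor with value a field has projective dimension $m+1$. The dimension is infinite if the cofinality is at least $\aleph_\omega$ \cite{Mi}.
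\end{itemize}

\begin{lemma}\label{comparison}
Let $\KK$ be a class of hulls.
\begin{itemize}
\item[i)] The functor $h^*$ preserves flat contramodules, and $\pd h^*P_K\leq c(K)$.
\item[ii)] If $P$ is a projective resolution of $\underline R$ for $\FF$, then $h_!P$ is one for $\KK$. Hence $H^\FF_*(\Gamma;h^*N)=H^\KK_*(\Gamma;N)$, $\cd_\KK\Gamma\leq\ucd\Gamma$ and $\hd_\KK\Gamma=\uhd\Gamma$.
\item[iii)] Let $N'\to N$ be a map of covariant modules for $\FF$. Assume that for every $K\in\KK$ it induces an isomorphism on the direct limits over the finite subgroups of $K$. Then it induces an isomorphism on $H^\FF_*(\Gamma;-)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $K\in\KK$ and $H\in\FF$ we have $(\Gamma/K)^{\overline H}=(\Gamma/K)^H$. So
\begin{equation}\label{limit}
h^*P_K=\varinjlim_{T\leq K,\ T\in\FF}P_T,
\end{equation}
and i) follows from (a). As $\overline T=K$ for all large $T$, the counit $h_!h^*P_K\to P_K$ is an isomorphism.

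Let $Q$ be a free resolution of $\underline R$ for $\KK$. Then $h^*Q$ is a flat resolution of $\underline R$ for $\FF$. It computes Bredon homology, so \eqref{limit} gives iii). There is a quasi-isomorphism $P\to h^*Q$. Both complexes are flat, and each functor $M\mapsto(h_!M)(K)$ is a tensor product with a covariant module. Hence $h_!P\to h_!h^*Q=Q$ is a quasi-isomorphism. This proves ii), where $\uhd\Gamma\leq\hd_\KK\Gamma$ comes from i).
\end{proof}

\begin{lemma}\label{lower}
Let $K$ be an infinite member of a class of hulls $\KK$, with $f_\KK(K)\geq0$. Then $\ucd\Gamma\geq f_\KK(K)+1$. If $R$ is $\Z$ or a field, then $\ucd\Gamma\geq f_\KK(K)+c(K)$.
\end{lemma}
\begin{proof}
Let $P$ be a projective resolution of $\underline R$ for $\FF$ of length $n=\ucd\Gamma$, which we may assume finite. Put $C=S_Kh_!P$, so that $\fd_{WK}C=f_\KK(K)$. For a $WK$-module $V$ we have
$$P\otimes_\FF h^*I_KV=C\otimes_{WK}V.$$
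Let $N=h^*I_KV$, and let $N'\subseteq N$ consist of the values at subgroups of length at least $k$. Then $P\otimes_\FF N'=P^k\otimes_\FF N$. If $K'\in\KK$ and $T\leq K'$ is finite and large enough, then $N'(T)=N(T)$. Indeed, both vanish if $K'$ is not conjugate to $K$, and otherwise $T$ has length at least $k$. By Lemma \ref{comparison} iii), all the homology of $C\otimes_{WK}V$ has infinite height. The first assertion follows from Lemma \ref{heights} iii).

Now let $K$ be uncountable and let $R$ be $\Z$ or a field. Put $j=f_\KK(K)$. There are a field $k$ over $R$ and a $kWK$-module $V$ with $H_j(C\otimes_{WK}V)\neq0$. For $R=\Z$, note that if $H_j$ vanished for all modules over the prime fields, it would vanish for torsion modules, by extensions and direct limits. As $H_{j+1}=0$, it would vanish for torsion-free $V$ by the embedding $V\to V\otimes\Q$, and hence for all $V$. Since $C\otimes_{WK}V$ is the direct limit of the $C\otimes_GV$ over the finitely generated $G\leq N_\Gamma(K)$, we may fix such a $G$ with $H_j(C\otimes_GV)\neq0$.

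Let $\EE$ be the directed set of the subgroups $\langle G,F\rangle$ with $F\leq K$ finite. Its members are countable and cover $K$, so its cofinality is $|K|$. For $E\in\EE$ define a covariant module for $\FF$ by
$$N_E(T)=R\big[\{x\in\Gamma/T\mid\overline{\Gamma_x}=K,\ E\leq\langle G,\Gamma_x\rangle\}\big]\otimes_GV.$$
A $\Gamma$-map sends $x$ to its image if the stabilizer of the image still has hull $K$, and to zero otherwise. The subgroup $\langle G,\Gamma_x\rangle\in\EE$ depends only on the $G$-orbit of $x$. So, for fixed $T$, the contravariant functor $E\mapsto N_E(T)$ from $\EE$ to $k$-vector spaces is a sum of representable functors. Hence $E\mapsto P\otimes_\FF N_E$ is a complex of projective functors of length at most $n$.

Put $V'=R[WK]\otimes_GV$. The projections $\Gamma/T\to\Gamma/\overline T$ give maps $N_E\to h^*I_KV'$, compatible in $E$, and these satisfy the hypothesis of Lemma \ref{comparison} iii). Indeed, both limits vanish at a hull not conjugate to $K$. At $K$, the stabilizers of $gT$ exhaust $K$ for each $g\in N_\Gamma(K)$, so the sets defining $N_E(T)$ have direct limit $N_\Gamma(K)/K$.

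Our complex of projective functors is therefore quasi-isomorphic to the constant complex $C\otimes_GV$. This has the constant functor $k$, placed in degree $j$, as a direct summand. By (b), $j+c(K)\leq n$.
\end{proof}

In the next statement the suprema run over those $K\in\KK$ for which $\Sigma\widetilde\KK_{K\bullet}$ is not exact.

\begin{theorem}\label{hulls}
Let $\KK$ be a class of hulls satisfying the ascending chain condition. Then $\uhd\Gamma=\sup_Kf_\KK(K)$. Assume that the members of $\KK$ are countable, or that $R$ is $\Z$ or a field. Then
$$\sup_K\,\max\{p_\KK(K),f_\KK(K)+c(K)\}\ \leq\ \ucd\Gamma\ \leq\ \sup_K\,\big(p_\KK(K)+c(K)\big).$$
The first inequality is an equality if every infinite member of $\KK$ has the same cardinality as $\Gamma$, and in particular if $\Gamma$ is countable.
\end{theorem}
\begin{proof}
The formula for $\uhd\Gamma$ and the first inequality follow from Theorem A and Lemmas \ref{comparison} ii) and \ref{lower}. Let $Q$ be the bar resolution for $\KK$, and let $Q^{[i]}$ be the subcomplex based at the $K$ with $c(K)\geq i$. Put $n_i=\sup\{p_\KK(K)\mid c(K)=i\}$.

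By Theorem \ref{complexes}, $\pd(Q^{[i]}/Q^{[i+1]})\leq n_i$. If $n_i$ is an integer, the terms of the truncation \eqref{truncation} of this complex in degree $n_i$ are summands of free modules based at subgroups with $c(K)=i$. So Lemma \ref{comparison} i) gives
\begin{equation}\label{layer}
\pd h^*(Q^{[i]}/Q^{[i+1]})\leq n_i+i,
\end{equation}
and this also holds for $n_i=\pm\infty$. Suppose that the upper bound in the statement is an integer $n$. Every member of $\KK$ lies in a maximal one, and maximal members have $p_\KK\geq0$. Hence $c(K)\leq n$ for all $K$, and $Q^{[n+1]}=0$. Since $h^*Q$ resolves $\underline R$, \eqref{layer} gives $\ucd\Gamma\leq n$.

For the last assertion, note that the two bounds agree if all the hulls are finite. If some hull has cardinality at least $\aleph_\omega$, then both are infinite, as one sees from a maximal hull containing it. So let $\Gamma$ and all the infinite hulls have cardinality $\aleph_m$, with $m$ finite. By Theorem \ref{complexes}, $\fd Q^{[1]}$ equals $s=\sup\{f_\KK(K)\mid K\text{ infinite}\}$. If $s$ is an integer, apply $h^*$ to the truncation \eqref{truncation} of $Q^{[1]}$ in degree $s$. Its terms are flat. They are $\aleph_m$-presented by \eqref{limit}, because each $Q_i$ has at most $\aleph_m$ generators. By (a), $\pd h^*Q^{[1]}\leq s+m+1$, which again also holds for $s=\pm\infty$. Together with \eqref{layer} for $i=0$, this gives $\ucd\Gamma\leq\max\{n_0,s+m+1\}$, as required.
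\end{proof}

Theorem C follows from Theorem \ref{hulls} and the next result.

\begin{proposition}\label{lin}
The canonical class of hulls of any group $\Gamma\leq\GL_n(k)$, where $k$ is a field, satisfies the ascending chain condition.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $\overline{H_1}\leq\overline{H_2}\leq\cdots$ be a chain of hulls. The group $\langle H_1,\dots,H_i\rangle$ is finite and has the same hull as $H_i$, so we may assume that the $H_i$ ascend. Let $L$ be their union. It suffices to find $i$ such that
\begin{equation}\label{absorb}
\langle F,L\rangle\text{ is locally finite for every finite }F\text{ with }H_i\leq F\leq\GL_n(k).
\end{equation}
For then every maximal locally finite subgroup of $\Gamma$ that contains $H_i$ contains $L$, and $\overline{H_j}=\overline{H_i}$ for $j\geq i$.

Assume first that $k$ has characteristic zero. Write $G^e$ for the subgroup of $G$ generated by the $e$-th powers. By Jordan's theorem there is an $e\geq1$ such that $F^e$ is abelian for every finite $F\leq\GL_n(k)$. By Schur's theorem $L$ has an abelian subgroup of finite index (see \cite[Chapter 9]{W} for both). That subgroup is diagonalizable, so embeds in $(\Q/\Z)^n$, and therefore $L/L^e$ is finite. Choose $i$ such that $L=H_iL^e$ and such that $H_i^e$ and $L^e$ have the same linear span in $M_n(k)$. For $F$ as in \eqref{absorb}, the span of $F^e$ is a commutative algebra which contains $L^e$ and is normalized by $F$. Let $A$ be its group of units of finite order. Then $FA$ is locally finite and contains $F$ and $L$.

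Assume now that $k$ has characteristic $p$, and let $k_0$ be the algebraic closure of $\F_p$ in $k$. Let $V$ be the $k$-span of $L$ in $M_n(k)$. After discarding finitely many terms, $H_1$ spans $V$. The sets
$$\Phi_i=\{\varphi\in\Hom_k(V,k)\mid\varphi(H_i)\subseteq k_0\}$$
form a descending chain of $k_0$-vector spaces. They are finite-dimensional because $H_1$ contains a basis of $V$. Choose $i$ at which the chain has become constant, so that $\varphi(L)\subseteq k_0$ for all $\varphi\in\Phi_i$.

Let $F$ be as in \eqref{absorb}. Since $k_0$ is a splitting field for $F$, there is a basis of $k^n$ in which $F$ is block upper triangular with diagonal blocks over $k_0$. As $L$ lies in the span of $F$, it is block upper triangular too. The entries of the diagonal blocks, as functions on $V$, belong to $\Phi_i$, so the diagonal blocks of $L$ are also defined over $k_0$. Thus $\langle F,L\rangle$ is an extension of a unipotent group in characteristic $p$ by a subgroup of $\GL_n(k_0)$. Both are locally finite, and so is the extension.
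\end{proof}

We finish with three examples, in which $R=\Z$.

\begin{example}
The group $C_p\wr\Z\leq\GL_2(\F_p(t))$ has a single canonical hull, its base group $K$. Here $WK=\Z$ and $f_\KK(K)=1$, so Theorem C gives $\ucd\Gamma=2$, whereas the right hand side of \eqref{formula} is $-\infty$. The group $\Q\times C_{p^\infty}\leq\GL_1(\mathbb C)$ also has a single canonical hull, with $f_\KK(K)=1$ and $p_\KK(K)=2$. Its dimension is $2$, so the flat dimensions in Theorem C cannot be replaced by projective ones.
\end{example}

\begin{example}
Let $\Gamma$ be the graph product of non-trivial locally finite groups $G_v$, of arbitrary cardinalities, over a finite flag complex $L$. For a simplex $\sigma$, possibly empty, put $G_\sigma=\prod_{v\in\sigma}G_v$, and let $\KK$ consist of the conjugates of these groups. The realization $X$ of the poset of cosets $gG_\sigma$ is $\operatorname{CAT}(0)$ \cite[Chapter 18]{D}. So every finite subgroup lies in a member of $\KK$, and the Bredon chain complex $Q$ of $X$ is a free resolution of $\underline\Z$ for $\KK$. The class $\KK$ has bounded lengths and is closed under intersections \cite[Section 3]{AM}. It is a class of hulls, $G_\sigma$ being the hull of any finite subgroup of $G_\sigma$ that projects non-trivially to each factor.

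For $K=G_\sigma$, the complex $S_KQ$ is $\Z[WK]$ tensored with the shifted augmented complex of the barycentric subdivision of the link of $\sigma$. Hence $p_\KK(K)=f_\KK(K)$, the two bounds in Theorem \ref{hulls} agree, and
$$\ucd\Gamma=\max\{n+c(G_\sigma)\mid\widetilde H^{n-1}(\operatorname{lk}\sigma;\Z)\neq0\}.$$
For finite vertex groups this is the formula of \cite{DMP}.
\end{example}

\begin{example}\label{intervals}
Let $\Lambda$ be the right-angled Coxeter group with a generator $s_I$ for each non-empty open interval $I$ with rational endpoints, where $s_I$ and $s_{I'}$ commute if and only if $I\cap I'\neq\emptyset$. Let $\KK$ be its canonical class of hulls. We show that all the posets $\KK_K$ and $\FF_H$ are acyclic. We use standard facts on right-angled Coxeter groups \cite{D}, which extend to infinite rank by taking unions.

Up to conjugation, a finite subgroup $H$ lies in a subgroup generated by pairwise commuting $s_{I_1},\dots,s_{I_r}$, and we take this set minimal. Put $J=I_1\cap\dots\cap I_r$, with $J=\mathbb R$ if $H=1$. Since pairwise intersecting intervals have a common point, $C_\Lambda(H)=K_J\times\Lambda_J$, where
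$$K_J=\langle s_I\mid I\supseteq J\rangle,\qquad\Lambda_J=\langle s_I\mid I\cap J\neq\emptyset,\ I\not\supseteq J\rangle.$$
Locally finite subgroups of $\Lambda$ are abelian. So the maximal ones containing $H$ are the groups $K_J\times M$, with $M$ maximal locally finite in $\Lambda_J$. The intersection of all these $M$ commutes with every generator of $\Lambda_J$. It is therefore trivial, as no generator of $\Lambda_J$ commutes with all the others. Hence $\overline H=K_J$, and $\KK_{K_J}$ is isomorphic to the poset of non-trivial canonical hulls of $\Lambda_J$.

By Quillen's fibre lemma applied to $F\mapsto\overline F$, whose fibres are directed, this poset is homotopy equivalent to the poset of non-trivial finite subgroups of $\Lambda_J$. Apply Lemma \ref{local} to the Davis complex of $\Lambda_J$ and the trivial subgroup. It shows that the reduced homology of the last poset is a direct sum of copies of the reduced homology of the nerve of $\Lambda_J$. That nerve is the nerve of a cover of $J$ by open intervals, so it is contractible. Thus every $\KK_K$ is acyclic, and so is $\FF_1$. If $H\neq1$, then $K_J$ is infinite, and any $x\in K_J\smallsetminus H$ contracts $\FF_H$ as in Corollary \ref{dichotomy}.

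Now let $\Gamma=\Lambda\times\Z^n$ with $n\geq0$. It has the same finite subgroups and canonical hulls as $\Lambda$, so the right hand sides of \eqref{formula} and of Theorem C are both $-\infty$. Finite interval graphs are chordal, so $\Lambda$ is a directed union of virtually free groups \cite[Proposition 8.8.5]{D}. As Bredon homology commutes with directed unions, $\uhd\Gamma\leq n+1$. Equality holds because $\Gamma$ contains $\Z^{n+1}$. By Corollary \ref{dichotomy}, $\ucd\Gamma=n+2$, and this value comes entirely from the second term in Theorem B.
\end{example}

\end{document}
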